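# Morse index and energy minimisers of the Sp(2)-invariant harmonic G₂-structures on S⁷

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loubeau, Moreno, Sá Earp and Saavedra determined the stability of a family of Sp(2)-invariant harmonic G₂-structures on $S^7$ under invariant variations. We solve the problem for arbitrary isometric variations: we classify the stable structures in their family and give the exact Morse index and nullity for every value of the parameter. Their equatorial local minima turn out to be unstable for every metric except the round one. We also show that their polar structure is the absolute minimiser precisely up to a threshold $r_c\approx0.920$. Finally, we find all absolute minimisers on an explicit three-dimensional region of invariant metrics.

## 1. Introduction

Fix a metric and an orientation on $S^7$. The energy $E(\varphi)=\frac12\int|T_\varphi|^2$ is defined on the set of **all** smooth G₂-structures inducing them, and its critical points are called *harmonic*. Index and nullity always refer to this whole set. *Stable* means index zero, and *minimiser* means absolute minimiser on the whole set.

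Let $S^7\subset\mathbb H^2$ and $(q_0,q_1,q_2,q_3)=(1,i,j,k)$. Put $\xi_i(x)=xq_i$, with dual forms $\eta_i$, and $\mathcal H_x=\{X:x^*X=0\}$. By Ziller [Z], every Sp(2)-invariant metric is homothetic to some

$$g_a=a_1^2\eta_1^2+a_2^2\eta_2^2+a_3^2\eta_3^2+g_{\rm round}|_{\mathcal H},\qquad a_i>0.$$

The invariant G₂-structures inducing $g_a$ are labelled by unit quaternions $\pm u_0$ (see §2).

The main family $g_r$ of [LMSS] is homothetic to $g_{(t,t,t)}$, where

$$s:=t^2,\qquad \rho:=r^3=2s.$$

The round metric is $\rho=2$ and the squashed Einstein metric is $\rho=2/5$. The *pole* is $u_0=\pm1$ and the *equator* is $\operatorname{Re}u_0=0$. The coordinate $h_2$ of [LMSS] is $\pm\operatorname{Re}u_0$.

### Previous results

Theorems 3–5 of [LMSS] state the following.

* For $\rho\ne1$, the invariant harmonic structures are the pole and the equator. For $\rho=1$, all invariant structures are harmonic.
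* Among *invariant* structures, the pole is a local minimum for $\rho<1$, and the equator consists of local minima for $\rho>1$.
* The equator has index at least 1 for $\rho<1$, and the pole has index at least 3 for $\rho>1$.

The stability of the remaining critical points is left open at the end of §3.3 of [LMSS]. General second variation formulas appear in [GM, Ba, G]. Friedrich's inequality [F] shows that nearly parallel structures are minimisers. This covers two isolated cases, the pole at $\rho=2/5$ and the equator at $\rho=2$. I know of no further results on the full index or on minimality in this family.

### New results

**Theorem A (stability).** *Let $\rho_*=0.9677\ldots$ be the unique root in $(0,2)$ of $18\rho^3-52\rho^2+19\rho+14$. An invariant harmonic G₂-structure inducing $g_r$ is stable if and only if either it is the pole and $\rho\le\rho_*$, or it lies on the equator and $\rho=2$.*

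*For every $r>0$, the index and nullity are given by the finite formula of Theorem 5.1. In particular:*

| structure | parameter | index | nullity |
|---|---|---|---|
| pole | $\rho<\rho_*$ | 0 | 0 |
| pole | $\rho=\rho_*$ | 0 | 8 |
| pole | $\rho_*<\rho<1$ | 8 | 0 |
| pole | $1<\rho<14/9$ | 11 | 0 |
| pole | $\rho=14/9$ | 11 | 5 |
| pole | $14/9<\rho<2$ | 16 | 0 |
| equator | $1<\rho<2$ | 5 | 2 |
| equator | $\rho=2$ | 0 | 7 |

*At $\rho=1$ the index is $5$ if $h_2^2\le\frac18$, is $13$ if $\frac18<h_2^2<\frac{21}{46}$, and is $8$ if $h_2^2\ge\frac{21}{46}$. The indices of the pole and the equator tend to infinity as $r\to\infty$, and that of the equator also does as $r\to0$.*

**Theorem B (minimisers).** *There is a number $\rho_c=r_c^3$ with*

$$\tfrac79\le\rho_c\le\tfrac29(19-4\sqrt{15}),\qquad\text{so that}\qquad 0.9196<r_c<0.9204,$$

*with the following property. An invariant G₂-structure inducing $g_r$ is a minimiser if and only if either it is the pole and $\rho\le\rho_c$, or it lies on the equator and $\rho=2$. For $\rho<\rho_c$ the pole is the only minimiser, invariant or not.*

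Thus for $\rho_c<\rho<\rho_*$ the pole is strictly stable but does not minimise.

For general $a$, put

$$\sigma=a_1+a_2+a_3,\qquad C=\frac{a_1^2+a_2^2+a_3^2}{2a_1a_2a_3},\qquad \nu=\sum_i\frac1{a_i}-C,\qquad\mu=\nu+\sigma .$$

Put also $(\nu_0,\sigma_0)=(\nu,\sigma)$, $(\nu_i,\sigma_i)=(\nu+2C-2/a_i,\ \sigma-2a_i)$ for $i=1,2,3$, and $\mu_\alpha=\nu_\alpha+\sigma_\alpha$.

**Theorem C (general metrics).** *Suppose that $a_1,a_2,a_3$ satisfy the strict triangle inequalities; equivalently, the Hopf fibres have positive scalar curvature.*

1. *If $\sigma\mu\le8$, then every minimiser is Sp(2)-invariant. The minimisers are exactly the unit vectors in the span of those $q_\alpha$ for which $\mu_\alpha$ is least. The first eigenvalue of the squared Dirac operator is $\min_\alpha\mu_\alpha^2$.*
2. *If $\sigma\mu>8+\frac12(\sigma-2)^2$, then $q_0$ is not a minimiser.*

The hypothesis of (1) holds whenever $\sigma^2\le7/2$. Its constant 8 cannot be replaced by $8.01$: for $a_i^2=0.39$ we have $\sigma\mu=8.01$ and $\mu_0<\mu_i$, and (2) applies.

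We do not find $\rho_c$ in closed form, nor do we identify the minimisers when the invariant structures fail to minimise.

The method is to express the Dirac operator through scalar spherical harmonics, an idea used for the squashed sphere by Nilsson and Pope [NP]. Analogous first-eigenvalue problems were solved for the Dirac operator on $S^3$ in [KS], which we use, and for the scalar Laplacian of $g_a$ in [BLP].

## 2. The Dirac operator

All integrals use the round probability measure, which is proportional to the volume form of each $g_a$.

Since $S^7$ is simply connected, compatible G₂-structures correspond to real unit spinor fields $\psi$ modulo sign, and $|T|^2$ is a fixed positive multiple of $|\nabla\psi|^2$ [ACFH, Ba]. By the Lichnerowicz formula we may therefore replace $E$ by $\|D\psi\|^2$.

A unit spinor is harmonic exactly when $D^2\psi$ is pointwise proportional to $\psi$. Suppose $D^2\psi=e\psi$ with $e$ constant. Expanding the energy of $(\psi+\varepsilon\phi)/|\psi+\varepsilon\phi|$ shows that the Hessian is a positive multiple of

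$$\|D\phi\|^2-e\|\phi\|^2,\qquad \phi\perp\psi\ \text{pointwise}.\tag{1}$$

**The spinor bundle.** Let $e_i=\xi_i/a_i$. We realise the spinor bundle as $\mathbb H\oplus\mathcal H$, with Clifford multiplication

$$X\cdot(u,w)=(-X^*w,\,Xu)\quad(X\in\mathcal H),\qquad e_i\cdot(u,w)=(-uq_i,\,wq_i).$$

The Clifford relations are immediate. The invariant spinors are the constants $(u_0,0)$, and this is the labelling used in §1.

Through $(u,w)\mapsto xu+w$, this bundle is the pullback of $\mathcal L\oplus\mathcal L^\perp$, where $\mathcal L$ is the tautological bundle over $\mathbb HP^1=S^4(\frac12)$. Let $\nabla^0$ be the pullback of the projected connections on $\mathcal L$ and $\mathcal L^\perp$. On $TS^7$, let $\nabla^0$ be the connection that makes the $e_i$ parallel and restricts on $\mathcal H$ to the pulled-back Levi-Civita connection. Since $T\mathbb HP^1=\operatorname{Hom}_{\mathbb H}(\mathcal L,\mathcal L^\perp)$, Clifford multiplication is $\nabla^0$-parallel.

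Write $L_i,R_i$ for left and right multiplication by $q_i$. Then

$$\nabla^0_{\xi_i}(u,w)=((\xi_i+L_i)u,\ \xi_iw).$$

Let $X_1,\dots,X_4$ be a local orthonormal frame of basic horizontal fields, and let $\Omega_i=\sum_lX_l\cdot(X_lq_i)\cdot$. Direct substitution gives

$$\Omega_i(u,w)=(-4q_iu,0),\qquad e_1e_2e_3\cdot(u,w)=(-u,w).$$

For basic fields $X,Y$ we have $[\xi_i,X]=0$ and $\eta_i([X,Y])=-2\langle Xq_i,Y\rangle$. Also $[\xi_1,\xi_2]=2\xi_3$. Here and below, formulas with indices $1,2,3$ include their cyclic permutations. Put

$$c_1=\frac{a_2^2+a_3^2-a_1^2}{2a_2a_3}.$$

Koszul's formula gives $\nabla_Xe_i=\nabla_{e_i}X=a_iXq_i$, $\nabla_{e_1}e_1=0$ and $\nabla_{e_1}e_2=(2c_1/a_1)e_3$. Hence, on spinors,

$$\nabla_X=\nabla^0_X+\tfrac12\sum_ia_i\,e_i\cdot(Xq_i)\cdot\,,\qquad\nabla_{e_1}=\nabla^0_{e_1}+\frac{c_1}{a_1}\,e_2e_3\cdot{}+\frac{a_1}4\Omega_1 .$$

Since $\sum c_i/a_i=C$, Clifford contraction yields

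$$D=\begin{pmatrix}-D_V-A&P^*\\ P&D_V\end{pmatrix},\tag{2}$$

where

$$Pu=\sum_lX_l\,\partial_{X_l}u,\qquad D_V=\sum_ia_i^{-1}R_i\nabla^0_{\xi_i}+C,\qquad A=\sum_ia_iL_iR_i .$$

The operator $P$ commutes with $R_i$. It also commutes with $\nabla^0_{\xi_i}$, because $\nabla^0$ is a pullback. So $PD_V=D_VP$.

With $\epsilon_0=1$ and $\epsilon_i=-1$, we have

$$D_Vq_\alpha=-\epsilon_\alpha\nu_\alpha q_\alpha,\qquad Aq_\alpha=-\epsilon_\alpha\sigma_\alpha q_\alpha,\qquad Dq_\alpha=\epsilon_\alpha\mu_\alpha q_\alpha .\tag{3}$$

In particular $\|A\|=\sigma$.

**From now on the $a_i$ satisfy the strict triangle inequalities.** Then $c_i=\cos\theta_i$, where $\theta_i$ is the angle opposite $a_i$ in the triangle with sides $a_1,a_2,a_3$.

On each fibre, $D_V$ consists of two copies of the Dirac operator of $(S^3,\sum a_i^2\eta_i^2)$. Kling and Schueth [KS, Theorem 1.1] prove that, when this metric has positive scalar curvature, the least absolute value of a Dirac eigenvalue is $\nu>0$. Thus

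$$D_V^2\ge\nu^2 .\tag{4}$$

## 3. The quadratic form

On $\mathbb H$-valued functions put

$$K=-\sum\xi_i^2,\qquad L=\sum L_i\xi_i,\qquad R=\sum R_i\xi_i .$$

The commutation relations give $L^2=K+2L$ and $R^2=K-2R$.

Apply the Lichnerowicz computation to $\sum_lX_l\cdot\nabla^0_{X_l}$. Its square is

$$\nabla_{\mathcal H}^{0*}\nabla^0_{\mathcal H}+12-\sum_i\Omega_i\nabla^0_{\xi_i}.$$

Here 12 is a quarter of the scalar curvature of the base, and the last term comes from the vertical parts of the brackets of the $X_l$. Therefore

$$P^*P=\Delta_{\rm round}-K+4L,\qquad PP^*\ge12.\tag{5}$$

We use the standard decomposition $L^2(S^7)=\bigoplus_{k,n\ge0}\mathcal F_{k,n}$ under $\mathrm{Sp}(2)\times\mathrm{Sp}(1)$; see for example [BLP]. The space $\mathcal F_{k,n}$ consists of the spherical harmonics of degree $k+2n$ on which $K=k(k+2)$. Its complexification is $V_{k,n}\otimes S^k$, where $S^k=\operatorname{Sym}^k\mathbb C^2$ and

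$$d_{k,n}:=\dim V_{k,n}=\tfrac16(k+1)(n+1)(k+n+2)(k+2n+3).$$

On $\mathcal F_{k,n}$ the operator $\Delta_{\rm round}-K$ is the scalar

$$\lambda=4k+4n(k+n+3).$$

On $\mathcal F_{k,n}\otimes\mathbb H$, the eigenvalues of $L$ are $\ell_+=-k$ and, if $k\ge1$, $\ell_-=k+2$. The corresponding eigenvalues of $P^*P$ are $m_\pm=\lambda+4\ell_\pm$. Let $m$ be the least nonzero one.

Define the *blocks*

$$\mathbb S_{k,n}=(\mathcal F_{k,n}\otimes\mathbb H)\oplus P(\mathcal F_{k,n}\otimes\mathbb H).$$

By (2) and (5) they are mutually orthogonal and $D$-invariant. They span a dense subspace, because $P^*$ is injective on each Sp(2)-isotypic component.

We call $(0,0)$, $(0,1)$ and $(1,0)$ the *low* blocks and all others *high*. A high block satisfies one of

$$n=0,\ \ k\ge2,\ \ \lambda=4k,\ \ m\ge24;\qquad\qquad n\ge1,\ \ \lambda\ge24,\ \ m\ge20.\tag{6}$$

Put $F(\phi)=\|D\phi\|^2-\mu^2\|\phi\|^2$.

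**Lemma 3.1.** *We have $\sigma\nu=3+\sum c_i\in(4,\frac92]$. On $\mathbb S_{k,n}$,*

$$F(u,w)=\langle(\lambda+A^2-\sigma^2+\mathcal V)u,u\rangle-2\langle Au,P^*w\rangle+\langle(PP^*+D_V^2-\mu^2)w,w\rangle,\tag{7}$$

*where $\mathcal V=D_V^2-\nu^2+2L-2\sum c_i(1+L_iR_i)$.*

*Moreover, put $p_i=R_i\xi_i$, $\tilde p_i=p_i+L_iR_i$, $Y_i=(\tilde p_i+1)(\tilde p_i-1+2c_i)$ and $Z_i=p_i(p_i+2c_i)$. Then, on the $u$-component,*

$$D_V^2=C^2+\sum a_i^{-2}\tilde p_i(\tilde p_i+2c_i)=\nu^2+\sum a_i^{-2}Y_i,\qquad \mathcal V=\sum(a_i^{-2}-1)Y_i+\sum Z_i .\tag{8}$$

*Proof.* The $R_i$ anticommute, while the $L_iR_i$ commute and satisfy $L_1R_1L_2R_2=-L_3R_3$. Hence

$$D_VA+AD_V=-2L+6+2\sum_{\rm cyc}\Big(Ca_3-\frac{a_1}{a_2}-\frac{a_2}{a_1}\Big)L_3R_3=-2L+6-2\sum c_iL_iR_i .$$

Applying this to $u=1$ gives $\sigma\nu=3+\sum c_i$. In any triangle, $1<\sum\cos\theta_i\le\frac32$. Formula (7) follows by squaring (2) and using (5) and $PD_V=D_VP$.

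Next, $D_V=\sum\tilde p_i/a_i+C$ and $\tilde p_1\tilde p_2+\tilde p_2\tilde p_1=-2\tilde p_3$. Squaring gives the first expression for $D_V^2$. Subtracting its value at $u=1$, where $\tilde p_i=-1$, gives the second. Finally, $Z_i-Y_i=2L_i\xi_i-2c_i(1+L_iR_i)$, which gives the formula for $\mathcal V$. ∎

**Lemma 3.2.** *Let $\Lambda\in\mathbb R$ and $\gamma=\mu^2-\nu^2-\Lambda$. Suppose that $\mathcal V\ge v$ on $\mathcal F_{k,n}\otimes\mathbb H$, that $0\le\gamma<m$, and that*

$$\lambda+v+\Lambda>\frac{\sigma^2m}{m-\gamma}.$$

*Then $F+\Lambda\|\cdot\|^2$ is positive definite on $\mathbb S_{k,n}$.*

*Proof.* By (4) and $\|P^*w\|^2\ge m\|w\|^2$, the terms containing $w$ are at least

$$(1-\gamma/m)\|P^*w\|^2-2\|Au\|\|P^*w\|\ \ge\ -\frac m{m-\gamma}\|Au\|^2 .$$

Since $\|A\|=\sigma$, the whole form is at least $\big(\lambda+v+\Lambda-\frac{\sigma^2m}{m-\gamma}\big)\|u\|^2$. When $u=0$ it is at least $(m-\gamma)\|w\|^2$. ∎

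## 4. Proof of Theorem C

Assume $\sigma\mu\le8$, and order the parameters so that $a_1\le a_2\le a_3$. Since $\sigma\nu>4$, we have $\sigma<2$, and hence $a_3<1$. We show that $F\ge0$ on every block except $(0,0)$.

### High blocks

By (8),

$$\mathcal V=(1-a_3^2)(D_V^2-\nu^2)+\sum_{i=1,2}\Big(\frac{a_3^2}{a_i^2}-1\Big)Y_i+\sum_iZ_i .$$

The first term is nonnegative by (4). The operators $p_i$ and $\tilde p_i$ are self-adjoint with integer eigenvalues, of the parity of $k$ and $k+1$ respectively. Also $c_1\ge\frac12$, $c_2>0$ and $|c_i|<1$.

If $k$ is even, then $Y_1$, $Y_2$ and all $Z_i$ are nonnegative, so $\mathcal V\ge0$.

If $k$ is odd, then $Z_i\ge-1$ and $Y_i\ge2c_i-1$. The $Y_1$ term is therefore nonnegative. The $Y_2$ term can be negative only if $c_2<\frac12$, and in that case $a_3^2/a_2^2\le1/\sin^2\theta_2<\frac43$. Hence $\mathcal V\ge-4$.

Apply Lemma 3.2 with $\Lambda=0$. Here $\gamma=2\sigma\mu-\sigma^2\le16-\sigma^2$, so

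$$\frac{\sigma^2m}{m-\gamma}\le\frac{\sigma^2m}{m-16+\sigma^2}<\frac{4m}{m-12}.$$

In the first case of (6), the right side is at most $8\le\lambda+v$. In the second case it is at most $10<\lambda+v$. So $F$ is positive definite on all high blocks.

### The block (1,0)

For $\mathbf v\in\mathbb H^2$ put $\zeta_0=x^*\mathbf v$, $\zeta_i=q_i\zeta_0q_i$ and $\omega=\mathbf v-x\zeta_0$. We have $\int xq_ix^*=0$ and $\int xx^*=\frac12I$. So these five maps are isometric embeddings of $\mathbb H^2$ up to a common factor, with orthogonal images. By dimension, the images span $\mathbb S_{1,0}$.

From $\xi_i\zeta_0=-q_i\zeta_0$ we obtain

$$\begin{aligned}
L&:(\zeta_0,\zeta_1,\zeta_2,\zeta_3)\mapsto(3\zeta_0,-\zeta_1,-\zeta_2,-\zeta_3),\\
\tilde p_3&:(\zeta_0,\zeta_1,\zeta_2,\zeta_3)\mapsto(0,-2\zeta_2,-2\zeta_1,0),\\
L_3R_3&:(\zeta_0,\zeta_1,\zeta_2,\zeta_3)\mapsto(\zeta_3,-\zeta_2,-\zeta_1,\zeta_0).
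\end{aligned}$$

Also $P\zeta_0=4\omega$, $P^*\omega=4\zeta_0$ and $D_V\omega=C\omega$. So $F$ consists of eight copies of one form in the coefficients of $u=y_0\zeta_0+\sum y_i\zeta_i$ and $w=y_4\omega$.

Put $y=(y_1,y_2,y_3)$ and

$$W=16+C^2-\mu^2,\qquad G_3=y_1^2+y_2^2-2c_3y_1y_2\ge0,\qquad G=G_1+G_2+G_3 .$$

Lemma 3.1 gives

$$F=Wy_0^2-4y_0\,c\cdot y+(W-4)|y|^2+\sum_i\Big(\frac4{a_i^2}-2\Big)G_i+|Au|^2-8y_4\,a\cdot y+Wy_4^2 .\tag{9}$$

Here $|Au|^2\ge(a\cdot y)^2$, since $a\cdot y$ is the $\zeta_0$-coefficient of $Au$. We need two sets of elementary inequalities.

First,

$$G\ge|y|^2,\qquad G\ge(c\cdot y)^2.\tag{10}$$

Indeed, $G-|y|^2=|\sum y_i\mathbf n_i|^2$, where the $\mathbf n_i$ are the outward unit normals of the triangle. Using $c_3+c_1c_2=\sin\theta_1\sin\theta_2$, we also have

$$G-(c\cdot y)^2=|y|^2+2\sum y_i^2\sin^2\theta_i-\Big(\sum y_i\sin\theta_i\Big)^2\ge|y|^2-\sum y_i^2\sin^2\theta_i\ge0 .$$

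Second,

$$W\ge3|a|^2,\qquad \frac4{a_3^2}\ge\frac{540}{19W}.\tag{11}$$

To see this, let $\delta=\frac12\sum_{i<j}(a_i-a_j)^2$. Then

$$C^2-\nu^2=\frac{\delta}{a_1a_2a_3}\sum_i\frac1{a_i}\ge\frac{243\,\delta}{\sigma^4}\ge15\delta .$$

Hence $W=16-2\sigma\mu+\sigma^2+C^2-\nu^2\ge\sigma^2+15\delta$. Now (11) follows from $3|a|^2=\sigma^2+2\delta$ and

$$9a_3^2\le(\sigma+2\sqrt\delta)^2\le\tfrac{19}{15}(\sigma^2+15\delta).$$

Minimising the lower bound for (9) over $y_0$ and $y_4$ gives

$$F\ge\Big(\frac4{a_3^2}-2-\frac4W\Big)G+(W-4)|y|^2-\Big(\frac{16}W-1\Big)(a\cdot y)^2 .$$

If $W\ge16$, the last two terms are nonnegative. If $W<16$, their sum is at least $\frac43(W-7)|y|^2$ by (11).

So for $W\ge7$, the inequality $a_3<1$ gives $F\ge(2-\frac47)G$. For $W<7$, (10) and (11) give

$$WF\ge\Big(\frac{464}{19}-\frac{34}3W+\frac43W^2\Big)G\ge\Big(\frac{464}{19}-\frac{289}{12}\Big)G=\frac{77}{228}\,G .$$

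Finally, if $y=0$ then $F\ge W(y_0^2+y_4^2)$. Thus $F$ is positive definite on $\mathbb S_{1,0}$.

### The block (0,1)

A function $f\in\mathcal F_{0,1}$ is a first spherical harmonic of $S^4(\frac12)$, and $|Pf|^2=4(\max f^2-f^2)$. On the span of $(fq_\alpha,0)$ and $(0,\frac14Pf\,q_\alpha)$, formulas (2) and (3) give

$$D=\begin{pmatrix}\epsilon_\alpha\mu_\alpha&4\\4&-\epsilon_\alpha\nu_\alpha\end{pmatrix}.$$

The least absolute value of an eigenvalue is

$$\kappa_\alpha=\sqrt{(\nu_\alpha+\sigma_\alpha/2)^2+16}-\sigma_\alpha/2 .$$

Since $\nu_i>\nu$ and $0<\sigma_i<\sigma$, we have $\kappa_i>\kappa_0$. Moreover, $\kappa_0\ge\mu$ is equivalent to $\sigma\mu\le8$.

So $F\ge0$ on this block. It has a kernel only when $\sigma\mu=8$, and the kernel then consists of the spinors $(f,-\frac\mu8Pf)$.

### Conclusion

Write a unit spinor as $\psi=u_0+\psi'$, where $u_0$ is invariant and $\psi'$ is orthogonal to $\mathbb S_{0,0}$. Then

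$$\|D\psi\|^2\ge\min_\alpha\mu_\alpha^2\,|u_0|^2+\mu^2\|\psi'\|^2\ge\min_\alpha\mu_\alpha^2 .$$

The invariant spinors listed in (1) attain this bound. The same inequality gives the first eigenvalue of $D^2$.

Equality with $\psi'\ne0$ would force $\sigma\mu=8$ and $\psi=(u_0+f,-\frac\mu8Pf)$ with $f\neq0$. Then $|\psi|^2$ is a quadratic polynomial in $f$ with leading coefficient $1-\mu^2/16$. This coefficient is nonzero because $\mu=8/\sigma>4$, which contradicts $|\psi|=1$. This proves (1).

For (2), drop the assumption $\sigma\mu\le8$. Take $f=|x_1|^2-|x_2|^2$ and $\psi=(f,-\frac12Pf)$, which is a unit spinor. We have $\|f\|^2=\frac15$, $\|Pf\|^2=\frac{16}5$ and $D\psi=((\mu-8)f,\,(1+\frac\nu2)Pf)$. Hence

$$F(\psi)=\tfrac85\Big(8+\tfrac12(\sigma-2)^2-\sigma\mu\Big),$$

which is negative under the hypothesis of (2). ∎

## 5. The exact index

From now on $a=(t,t,t)$ and $s=t^2$. Then $\mu=\frac3{2t}+3t$ and $\mu_i=\frac5{2t}+t$, so

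$$\Lambda_e:=\mu^2-\mu_1^2=8s+4-\frac4s=\frac2s(\rho+2)(\rho-1).$$

After rotating the basis of $\operatorname{Im}\mathbb H$, any invariant unit spinor is $u_0=\cos\vartheta+\sin\vartheta\,q_1$. Its energy is $\mu_1^2+\Lambda_e\cos^2\vartheta$. This agrees with the torsion formula of [LMSS], with $h_2^2=\cos^2\vartheta$, and (3) recovers their list of harmonic structures.

By (1), the Hessian at a harmonic $u_0$ is $F+\Lambda\|\cdot\|^2$, restricted to $u\perp u_0$ pointwise. Here $\Lambda=\Lambda_e$ on the equator, and $\Lambda=0$ at the pole or when $s=\frac12$.

Put $A_0=\sum L_iR_i$, which is $-3$ on $\mathbb R$ and $1$ on $\operatorname{Im}\mathbb H$. Put $N=s(D_V^2-\nu^2)\ge0$. This operator is independent of $t$, commutes with $P$, and equals $(R+A_0+\frac32)^2-\frac94$ on the $u$-component. Lemma 3.1 becomes

$$\begin{aligned}F={}&\langle(\lambda+2L+N/s)u,u\rangle-(4+8s)\|\operatorname{Im}u\|^2\\&-2t\langle A_0u,P^*w\rangle+\langle(PP^*+N/s-9-9s)w,w\rangle,\end{aligned}\tag{12}$$

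$$\mathcal V=N/s+2L-3-A_0=(1/s-1)N+K+R .\tag{13}$$

We now complexify and split each block into small matrices.

**The matrix $B^0$.** For a unit $f\in\mathcal F_{k,n}$, put $U^0=Lf/\sqrt K$. In the orthonormal basis $(f,U^0)$,

$$L=\begin{pmatrix}0&\sqrt K\\\sqrt K&2\end{pmatrix},\qquad R+A_0=L-3,\qquad N=K-L .$$

Let $\beta_+=\sqrt{\frac{k+2}{2k+2}}$ and $\beta_-=\sqrt{\frac k{2k+2}}$. The unit eigenvectors of $L$ are $u_+=\beta_+f-\beta_-U^0$ and $u_-=\beta_-f+\beta_+U^0$. Put $w_\pm=Pu_\pm/\sqrt{m_\pm}$. In the basis $(f,U^0,w_+,w_-)$, the form (12) is the symmetric matrix

$$B^0=\begin{pmatrix}
\lambda+\frac Ks&(2-\frac1s)\sqrt K&3t\beta_+\sqrt{m_+}&3t\beta_-\sqrt{m_-}\\
\ast&\lambda-8s+\frac{K-2}s&t\beta_-\sqrt{m_+}&-t\beta_+\sqrt{m_-}\\
\ast&\ast&m_+-9-9s+\frac{K-\ell_+}s&0\\
\ast&\ast&0&m_--9-9s+\frac{K-\ell_-}s
\end{pmatrix}.$$

**The matrices $B^\pm$.** The orthogonal complement of all the $f$ and $U^0$ in $\mathcal F_{k,n}\otimes\mathbb H$ consists of the imaginary $U=\sum U_iq_i$ with $\sum\xi_iU_i=0$. On it $R=-L$ and $A_0=1$, so $N=(L-1)(L-4)$.

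This complement splits into eigenspaces $\mathcal U^\pm$ on which $L=\ell_\pm$. Put $N_\pm=(\ell_\pm-1)(\ell_\pm-4)$. For a unit $U^\pm\in\mathcal U^\pm$, the form (12) in the basis $(U^\pm,PU^\pm/\sqrt{m_\pm})$ is

$$B^\pm=\begin{pmatrix}\lambda+2\ell_\pm-4-8s+N_\pm/s&-t\sqrt{m_\pm}\\-t\sqrt{m_\pm}&m_\pm-9-9s+N_\pm/s\end{pmatrix}.$$

Basis vectors that do not exist are deleted from these matrices. If $k=0$, delete $U^0$ and $w_-$. If $n=0$, then $m_+=0$, so delete $w_+$ and $PU^+$.

**The constraint.** For $j\in\{-k,-k+2,\dots,k\}$ define

$$z_j=\cos\vartheta\,f+\sin\vartheta\left(\sqrt{\frac{(k+2)^2-j^2}{2(k+1)(k+2)}}\,U^+-\frac{\sqrt{-1}\,j}{\sqrt K}\,U^0+\sqrt{\frac{k^2-j^2}{2k(k+1)}}\,U^-\right).$$

For $k=0$ the bracket means $U^+$.

Let $H_{k,n,j}$ be the restriction of the Hermitian form $(B^+\oplus B^0\oplus B^-)+\Lambda I$ to $z_j^\perp$, where $B^-$ is omitted if $|j|=k$. Let $H_{k,n,\pm(k+2)}=B^++\Lambda I$.

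**Theorem 5.1.** *For every $r>0$ and every invariant harmonic structure inducing $g_r$,*

$$\operatorname{index}=\sum_{k,n\ge0}d_{k,n}\sum_{j\in\{-k-2,-k,\dots,k+2\}}\operatorname{index}H_{k,n,j},$$

*and the same formula holds for the nullity. All terms with $\lambda>36(1+s)+16/s$ vanish.*

*Proof.* The operators $J_i=\xi_i+L_i-R_i$ generate an Sp(1)-action commuting with $L$, $R$ and $A_0$. Its Casimir operator is $K+6-2L+2R+2A_0$, which equals $(k\pm2)(k\pm2+2)$ on $\mathcal U^\pm$. By the Clebsch–Gordan rule,

$$\mathcal U^\pm=V_{k,n}\otimes S^{k\pm2},$$

with $\mathcal U^-=0$ for $k\le1$. Decomposing by the weight $j$ of $J_1$ therefore gives $d_{k,n}$ copies of the stated sums of matrices.

The pointwise constraint says that $u$ is $L^2$-orthogonal to $fu_0$ for every scalar $f$. In each copy, this is one linear condition if $|j|\le k$ and no condition if $|j|=k+2$.

Take a unit $f$ with $\xi_1f=\sqrt{-1}\,jf$, and write $fq_1=\alpha_+U^++\alpha_0U^0+\alpha_-U^-$. We may choose the phases of $U^\pm$ so that $\alpha_\pm\ge0$. The definition of $U^0$ gives $\alpha_0=-\sqrt{-1}\,j/\sqrt K$. From $\|fq_1\|=1$ and $\langle L(fq_1),fq_1\rangle=0$ we get

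$$\alpha_+^2+\alpha_-^2=1-j^2/K,\qquad -k\alpha_+^2+(k+2)\alpha_-^2+2j^2/K=0 .$$

Solving these equations gives $fu_0=z_j$. For $k=0$, simply $fq_1=U^+$.

For the last assertion, put $\gamma=9+9s-\Lambda>0$ and suppose $\lambda>36(1+s)+16/s$. By (13), $\mathcal V\ge-2k-4\ge-\lambda/2-4$. Also $m\ge\lambda/2>2\gamma$ and $\Lambda\ge-4/s$. Hence

$$\lambda/2-4+\Lambda>18s>\frac{9sm}{m-\gamma},$$

and Lemma 3.2 applies. ∎

## 6. Proof of Theorem A

The low blocks have multiplicities $d_{0,0}=1$, $d_{0,1}=5$ and $d_{1,0}=4$. Their matrices are

$$(0,0):\quad B^0=(0),\qquad B^+=(-\Lambda_e);$$

$$(0,1):\quad B^0=\begin{pmatrix}16&12t\\12t&7-9s\end{pmatrix},\qquad B^+=\begin{pmatrix}12-8s+\frac4s&-4t\\-4t&7-9s+\frac4s\end{pmatrix};$$

$$(1,0):\quad B^0=\begin{pmatrix}4+\frac3s&\sqrt3(2-\frac1s)&6t\\\sqrt3(2-\frac1s)&4-8s+\frac1s&-2\sqrt3\,t\\6t&-2\sqrt3\,t&7-9s\end{pmatrix},\qquad B^+=\Big(\frac{10}s-2-8s\Big).$$

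### The pole

The constraint deletes the first row and column of $B^0$. The matrices $B^+$ of the blocks $(0,1)$ and $(1,0)$ are positive definite for $s<1$. The other low contributions are as follows.

* Block $(0,0)$ gives three copies of $-\Lambda_e$, which is negative exactly when $s>\frac12$.
* Block $(0,1)$ gives five copies of $7-9s$.
* Block $(1,0)$ gives eight copies of a $2\times2$ matrix with determinant $\Pi(s)/s$, where $\Pi(s)=72s^3-104s^2+19s+7$.

The signs of $\Pi$ at $-1,0,\frac12,1,2$ are $-,+,-,-,+$. So $\Pi$ has exactly one root $s_*=\rho_*/2$ in $(0,1]$, and $s_*<\frac12$. The $2\times2$ matrix is positive definite for $s<s_*$, is semidefinite with nullity one at $s_*$, and has index one for $s_*<s\le1$.

It remains to show that the high blocks are positive definite on $\{\operatorname{Re}u=0\}$ for $s<1$. On the round sphere, $D$ has eigenvalues $\pm\frac72$, each of multiplicity 8, and all other eigenvalues have absolute value at least $\frac92=\mu$ [Bä]. So at $s=1$ the form $F$ has index 16. The low blocks already account for $3+5+8=16$, so $F\ge0$ on the high blocks at $s=1$.

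In a high block, delete the row and column of $f$ and divide the matrices by $t$. The off-diagonal entries become constant. By (6), each diagonal entry has the form $b_1t^{-3}+b_2t^{-1}-b_3t$ with $b_1,b_2\ge0$ and $b_3>0$. These matrices therefore decrease strictly with $t$, and so are positive definite for $t<1$.

This proves the table and the stability criterion for the pole.

### The equator

For $s<\frac12$, block $(0,0)$ contains the negative direction $\Lambda_e$. For $s\ge\frac12$, the form $H_{0,1,0}$ is the direct sum of $(11-s)$ and

$$\begin{pmatrix}20+8s-\frac4s&12t\\12t&11-s-\frac4s\end{pmatrix},\qquad\text{with determinant}\qquad-\frac4{s^2}(s-1)^2(2s^2+23s-4).\tag{14}$$

This determinant is negative unless $s=1$. So the equator is unstable for every $s\ne1$.

Now let $\frac12\le s\le1$. We compute the exact index.

*High blocks.* Here $\gamma=5+s+4/s\le13.5$ and $s\gamma\le10$. The condition of Lemma 3.2 reads

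$$(\lambda+v+9-\gamma)(m-\gamma)>9s\gamma .$$

By (13), $\mathcal V\ge K+R$. The eigenvalues of $R$ are $k$ and, for $k\ge1$, $-k-2$. So we may take $v=0$ in all cases, and $v=4$ when $k\ge2$.

If $n\ge1$, the left side is at least $19.5\cdot6.5>90$. If $n=0$, it is at least $(21-\gamma)(24-\gamma)$. For $s\le\frac34$ this is at least $78.75$, while $9s\gamma<75$. For $s\ge\frac34$ we have $\gamma<12$, so it exceeds $108>90$. Thus

$$F+\Lambda_e\|\cdot\|^2\ \text{ is positive definite on all high blocks for }\tfrac12\le s\le1.\tag{15}$$

*Block $(1,0)$.* We have $H_{1,0,\pm3}=2+6/s>0$. In the basis $f,\ \sqrt{2/3}\,U^0\mp\sqrt{-1}\,U^+/\sqrt3,\ w_-$,

$$H_{1,0,\pm1}=\begin{pmatrix}8+8s-\frac1s&\sqrt2(2-\frac1s)&6t\\\sqrt2(2-\frac1s)&6&-2\sqrt2\,t\\6t&-2\sqrt2\,t&11-s-\frac4s\end{pmatrix}.$$

The first two leading minors are positive. Half the determinant is

$$151+56s-56s^2-\frac{68}s-\frac{15}{s^2}+\frac4{s^3}.$$

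This equals 1 at $s=\frac12$. Its derivative is $(56-112s+68s^{-2})+(30s-12)s^{-4}$, which is positive on $[\frac12,1]$. So this block is positive definite.

*Blocks $(0,1)$ and $(0,0)$.* The forms

$$H_{0,1,\pm2}=\begin{pmatrix}16&-4t\\-4t&11-s\end{pmatrix}$$

are positive definite. So by (14), block $(0,1)$ contributes index 5 and nullity 0 for $s<1$, and index 0 and nullity 5 at $s=1$. For $s>\frac12$, block $(0,0)$ contributes index 0 and nullity 2. This proves the claims for the equator.

### The case $\rho=1$

Here $s=\frac12$ and $\Lambda=0$. Block $(0,0)$ vanishes, and the high blocks are positive definite by (15).

In each of the two remaining blocks, $B^+$ is positive definite and $B=B^+\oplus B^0$ is nondegenerate of index one. The determinants of $B^0$ are $-32$ for $(0,1)$ and $-46$ for $(1,0)$.

The space $z_j^\perp$ is the $B$-orthogonal complement of $B^{-1}z_j$. So $B|_{z_j^\perp}$ has index one if $z_j^*B^{-1}z_j>0$, and index zero otherwise. Inverting the matrices gives

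$$z_j^*B^{-1}z_j=\begin{cases}\dfrac{21\sin^2\vartheta-25\cos^2\vartheta}{320}&\text{for }(0,1),\ j=0,\\[2ex]\dfrac{7\cos^2\vartheta-\sin^2\vartheta}{322}&\text{for }(1,0),\ j=\pm1.\end{cases}$$

The first block contributes 5 exactly when $\cos^2\vartheta<\frac{21}{46}$. The second contributes 8 exactly when $\cos^2\vartheta>\frac18$. In particular, every invariant structure at $\rho=1$ is unstable.

### Growth of the index

For $k=0$ and $n\ge1$, the vector $w_+$ satisfies the constraint, and the Hessian takes the value $4n(n+3)-\gamma$ on it. Here $\gamma=9+9s$ at the pole and $\gamma=5+s+4/s$ on the equator. So the index tends to infinity whenever $\gamma$ does. ∎

## 7. Proof of Theorem B

A minimiser is harmonic and stable. By Theorem A, we need only consider the equator at $s=1$ and the pole for $s<\frac12$. The former attains the first eigenvalue $49/4$ of $D^2$, so it is a minimiser.

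Write $F_t$ for the form (12). The set of unit spinors does not depend on $t$, and the pole is a minimiser exactly when $F_t\ge0$ on this set.

We have $\sigma\mu=\frac92+9s$. By Theorem C(1), the pole is the unique minimiser for $t\le t_0:=\sqrt{7/18}$. By Theorem C(2), it is not a minimiser when $9t^2+12t>11$, that is, for $t>t_1:=(\sqrt{15}-2)/3$.

The set of $t$ for which the pole minimises is closed. It therefore has a largest element $t_c\in[t_0,t_1]$, and we put $\rho_c=2t_c^2$. It remains to show that the pole is the unique minimiser for $t_0<t<t_c$.

Let $F^\circ_t$ be the form obtained from (12) by replacing $N/s$ with $2N$. It is a quadratic polynomial in $t$, with leading coefficient $-8\|\operatorname{Im}u\|^2-9\|w\|^2$. In particular, it is concave in $t$.

**Claim:** $F^\circ_{t_0}\ge0$.

We have $F^\circ_0\ge0$ by (13) and $PP^*\ge12$. Also $F^\circ_{1/\sqrt2}=F_{1/\sqrt2}$. By §6, this last form is nonnegative on every summand except the matrices $B^0$ of the blocks $(0,1)$ and $(1,0)$. By concavity, only those two need checking. For $F^\circ_{t_0}$ they are

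$$\begin{pmatrix}16&12t_0\\12t_0&\frac72\end{pmatrix},\qquad\begin{pmatrix}10&0&6t_0\\0&\frac{26}9&-2\sqrt3\,t_0\\6t_0&-2\sqrt3\,t_0&\frac72\end{pmatrix}.$$

The first has positive trace and determinant zero. In the second, the Schur complement of the upper $2\times2$ block is $\frac72-\frac75-\frac{21}{13}>0$. This proves the claim.

Now suppose that $t_0<t<t_c$ and that some unit spinor $\psi\ne\pm q_0$ has $F_t(\psi)\le0$. The function

$$\chi(\tau)=F^\circ_\tau(\psi)+(t^{-2}-2)\langle N\psi,\psi\rangle$$

is strictly concave, because $\psi\ne\pm q_0$. It satisfies $\chi(t_0)\ge0$ and $\chi(t)=F_t(\psi)\le0$, so $\chi(t_c)<0$. Since $N\ge0$ and $t<t_c$, we get

$$F_{t_c}(\psi)\le\chi(t_c)<0 .$$

This contradicts the minimality of the pole at $t_c$. ∎
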